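# Rationality of the Poincaré series of multiplier and test ideals, by counting monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Àlvarez Montaner and Núñez-Betancourt proved that the Poincaré series of an ℝ-good filtration is rational, and applied this to multiplier and test ideals. We give a three-step proof that uses only additivity of length and the well-ordering of ℕ. It needs no theory of Hilbert functions, no graded modules and no Noetherian hypothesis. It also shows that the series is a finite sum of terms $T^a/(1-T)^b$, with no signs. The explicit formulas of the original paper follow, including the one proved there only for Cohen–Macaulay rings.

## 1. Statements and background

Let $A$ be a commutative ring and $\mathfrak a=(f_1,\dots,f_r)$ an ideal. Let $(M_c)_{c\in\mathbb R_{\ge0}}$ be a decreasing family of submodules of an $A$-module $M=M_0$. Write $\lambda$ for length and $\mathbb N=\{0,1,2,\dots\}$. We assume:

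- **(F)** $\lambda(M/M_c)<\infty$ for every $c$.
- **(S)** There is $N\in\mathbb N$ such that $M_{c+1}=\mathfrak aM_c$ for all $c\ge N$.

By (F), the family takes finitely many values on each bounded interval. So for $c>0$ the module $M_{c-\varepsilon}$ is the same for all small $\varepsilon>0$. Call it $M_{c-}$, and put
$$m(c)=\lambda(M_{c-}/M_c),\qquad P(T)=\sum_{c>0}m(c)\,T^c .$$
The formal series $P$ is the *Poincaré series*. The numbers $c$ with $m(c)>0$ are the *jumping numbers*, and each bounded interval contains finitely many of them.

The *ℝ-good $\mathfrak a$-filtrations* of [AN] are a special case. There $A$ is Noetherian, local or graded with maximal ideal $\mathfrak m$, the ideal $\mathfrak a$ is $\mathfrak m$-primary, and $M$ is finitely generated. For those filtrations, (F) says that the jumping numbers are discrete and the $m(c)$ are finite, as the definition of $P$ requires.

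**Theorem 1.** *Under (F) and (S), there are jumping numbers $a_1,\dots,a_s$, with repetitions allowed, and integers $0\le b_i\le r$ such that*
$$P(T)=\sum_{i=1}^s\frac{T^{a_i}}{(1-T)^{b_i}}. \tag{1}$$
*In particular, $P\in\mathbb Q(T^{\alpha_1},\dots,T^{\alpha_k})$ for finitely many jumping numbers $\alpha_j$. If the jumping numbers are rational, then $P\in\mathbb Q(T^{1/e})$, where $e$ is their least common denominator.*

**Corollary 2.** *Suppose also that $A$ is Noetherian, $\mathfrak a$ is primary to a maximal ideal $\mathfrak m$, and $M$ is finitely generated of dimension at most $d$.*

**(a)** *In (1), every $b_i\le d$. Hence, for each $c$, the function $j\mapsto m(c+j)$ is eventually a polynomial of degree less than $d$.*

**(b)** *For $t\ge0$, the series $h_t(T)=(1-T)^{d+1}\sum_{j\ge0}\lambda(M_t/M_{t+j})T^j$ is a polynomial, and*
$$P(T)=\sum_{c\in(0,1]}\left(\frac{m(c)}{1-T}+\frac{h_c(T)-h_{c-\varepsilon}(T)}{(1-T)^{d+1}}\right)T^c .$$
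*Here $\varepsilon=\varepsilon(c)>0$ is small, and only finitely many summands are nonzero.*

**(c)** *If $d\ge1$, then for each $c\in(0,1]$ there are $\gamma_1,\dots,\gamma_d\in\mathbb Z$ and $p\in\mathbb Z[T]$ such that the bracket in (b) equals*
$$\sum_{j=0}^{d-2}m(c+j)T^j+\frac{m(c+d-1)T^{d-1}}{(1-T)^d}+T^d\left(\sum_{i=1}^d\frac{\gamma_i}{(1-T)^i}+p(T)\right).$$

The $h$-polynomials in (b) are normalized as in the proof of [AN, Proposition 2.4].

**Corollary 3.** *Let $(A,\mathfrak m)$ be a Noetherian local ring of dimension $d\ge 1$, and let $\mathfrak a$ be $\mathfrak m$-primary. Theorem 1 and Corollary 2 hold for:*

- *the multiplier ideals $M_c=\mathcal J(\mathfrak a^c)$, when $A$ is normal of characteristic zero;*
- *the test ideals $M_c=\tau(\mathfrak a^c)$, when $A$ is $F$-finite of characteristic $p>0$.*

Section 4 recalls the definitions and the settings in which they make sense. For $d=0$ the series $P$ is a finite sum. The jumping numbers can be irrational in both cases [U, Aj].

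### Previous results

Rationality for multiplier ideals was proved by Galindo and Monserrat [GM] for simple complete ideals on smooth surfaces. Alberich-Carramiñana, Àlvarez Montaner, Dachs-Cadefau and González-Alonso [AADG] extended it to $\mathfrak m$-primary ideals on rational surface singularities. Pande [P] treated smooth varieties of any dimension, using local vanishing and Snapper's theorem on Euler characteristics. In that setting Pande shows that $m(c+j)$ is polynomial for *all* $j\ge0$, which is not claimed here.

The general theorem is due to Àlvarez Montaner and Núñez-Betancourt [AN, Theorem 2.5]. It consists of rationality and formula (b), and it is applied to multiplier and test ideals in [AN, Theorems 3.2 and 3.8]. Theirs is the simplest earlier proof I know, and the only one in this generality.

For each $c\in(0,1]$, that proof forms two integer-indexed good filtrations. It quotes the Hilbert–Serre theorem for each, and subtracts the two series by means of two exact sequences. Formula (c), with the smaller denominator $(1-T)^d$, is [AN, Theorem 4.5]. It is proved there for parameter ideals in Cohen–Macaulay rings, using free resolutions and Kodiyalam's theorem on lengths of Tor modules.

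### What is new

The proof below counts the coefficients of $P$ directly and never subtracts.

- It removes the machinery behind the earlier proof: associated graded modules, the Hilbert basis theorem and the Hilbert–Serre theorem. No other theorem is quoted in their place. Section 2 is the whole proof of rationality.
- It gives the positive form (1). Because nothing cancels, a crude growth estimate yields the denominator $(1-T)^d$. So (c) needs no Cohen–Macaulay hypothesis, no Tor and no result of Kodiyalam.
- Corollary 3 needs no assumption on the punctured spectrum, whereas [AN, Theorem 3.8] assumes strong $F$-regularity there.

The individual devices have precedents. The rewriting in Step 1 appears, in the Cohen–Macaulay case, in [AN, §4]. Adding monomials in order goes back to Macaulay [M] and was used for sumsets by Nathanson and Ruzsa [NR]. Step 2 adapts to lengths the version for matroid ranks of Fornasiero and Kaplan [FK, §2.1]. They prove rationality for decreasing functions on $\mathbb N^r$ using Dickson's lemma [FK, Proposition 1.3]. Step 3 instead uses a decomposition in the style of Janet [J], which avoids that lemma and keeps every term positive.

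## 2. Proof of Theorem 1

**Step 1: one unit interval determines the tail.** For $c>N$ and $n\in\mathbb N$, condition (S) gives $M_{c+n}=\mathfrak a^nM_c$ and $M_{(c+n)-}=\mathfrak a^nM_{c-}$. Therefore
$$P(T)=\sum_{0<c\le N}m(c)T^c+\sum_{N<c\le N+1}T^c\sum_{n\ge0}\lambda(\mathfrak a^nM_{c-}/\mathfrak a^nM_c)\,T^n .$$
Only the finitely many jumping numbers $c\le N+1$ contribute. It suffices to treat one inner sum, so fix $c$ and put $K=M_{c-}$ and $L=M_c$.

**Step 2: add one monomial at a time.** For $u\in\mathbb N^r$, write $f^u=f_1^{u_1}\cdots f_r^{u_r}$ and $|u|=\sum u_i$. Climb from $\mathfrak a^nL$ to $\mathfrak a^nK$ by adding the submodules $f^uK$ with $|u|=n$ in lexicographic order. The successive quotients are
$$Q_u=(B_u+f^uK)/B_u,\qquad\text{where}\quad B_u=\mathfrak a^{|u|}L+\sum_{|v|=|u|,\ v<_{\rm lex}u}f^vK .$$
Putting $w(u)=\lambda(Q_u)$, we get
$$\sum_{n\ge0}\lambda(\mathfrak a^nK/\mathfrak a^nL)\,T^n=\sum_{u\in\mathbb N^r}w(u)\,T^{|u|}.$$
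The lexicographic order is invariant under translation, so $f_iB_u\subseteq B_{u+e_i}$, where $e_i$ is the $i$-th unit vector. Hence multiplication by $f_i$ maps $Q_u$ onto $Q_{u+e_i}$. Since $Q_0=K/L$ has finite length, $w$ takes values in $\mathbb N$ and is nonincreasing in each coordinate.

**Step 3: cut at a minimum.** We claim that for any such function $w:\mathbb N^r\to\mathbb N$, the series $\sum_u w(u)T^{|u|}$ is a finite sum of terms $T^\ell/(1-T)^b$ with $\ell\in\mathbb N$ and $0\le b\le r$.

Use induction on $r$, the case $r=0$ being trivial. Choose $v$ where $w$ is smallest. Then $w$ is constant on $v+\mathbb N^r$, so this set contributes $w(v)$ copies of $T^{|v|}/(1-T)^r$. Every other point $u$ has a first index $i$ with $u_i<v_i$. So the remaining points are partitioned into the finitely many sets
$$\{u\in\mathbb N^r:\ u_j\ge v_j\text{ for all }j<i,\ \ u_i=k\},\qquad 1\le i\le r,\quad 0\le k<v_i .$$
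Each is a translate of a coordinate copy of $\mathbb N^{r-1}$, so the induction hypothesis applies to it. This proves the claim, and with it the expansion (1).

Nothing cancels in (1), so each $a_i$ is a jumping number. If $b_i>0$, then $a_i+1$ is one too, and $T=T^{a_i+1}/T^{a_i}$. Thus $P$ lies in the stated fields. ∎

## 3. Proof of Corollary 2

**(a)** Put $E=M_N$. The modules $E/\mathfrak a^nE$ are supported at $\mathfrak m$, so we may localize at $\mathfrak m$ to estimate their lengths. Taking powers of a system of parameters of $E$, choose an ideal $\mathfrak q\subseteq\mathfrak a$ with at most $d$ generators and $\lambda(E/\mathfrak qE)<\infty$.

The module $\mathfrak q^jE/\mathfrak q^{j+1}E$ is a quotient of a direct sum of copies of $E/\mathfrak qE$, one for each monomial of degree $j$ in these generators. There are at most $n^d$ monomials of degree less than $n$. So $\lambda(E/\mathfrak a^nE)\le\lambda(E/\mathfrak q^nE)\le n^d\lambda(E/\mathfrak qE)$, and
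$$\sum_{c\le N+n}m(c)\ \le\ \lambda(M/E)+\lambda(E/\mathfrak a^nE)=O(n^d).$$
The $i$-th term of (1) contributes asymptotically $n^{b_i}/b_i!$ to the left side. All contributions are nonnegative, so $b_i\le d$. The statement about $m(c+j)$ follows by expanding (1).

**(b)** The filtration $c\mapsto M_{t+\lfloor c\rfloor}$ of $M_t$ satisfies (F) and (S), and its jumping numbers are integers. Its Poincaré series is $(1-T)\sum_j\lambda(M_t/M_{t+j})T^j$. By (a), $h_t\in\mathbb Z[T]$.

For $c\in(0,1]$, put $S_c=\sum_{j\ge0}m(c+j)T^j$, so that $P=\sum_cT^cS_c$. By (1), $S_c=0$ unless $c$ is congruent modulo $\mathbb Z$ to some $a_i$.

Choose $0<\varepsilon<c$ with $M_{c+j-\varepsilon}=M_{(c+j)-}$ for $0\le j\le N$. By (S), this equality then holds for all $j$. As in [AN], computing $\lambda(M_{c-\varepsilon}/M_{c+j})$ in two ways gives
$$m(c+j)=m(c)+\lambda(M_c/M_{c+j})-\lambda(M_{c-\varepsilon}/M_{c-\varepsilon+j}).$$
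Multiplying by $T^j$ and summing shows that $S_c$ is the bracket in (b).

**(c)** By (a), $(1-T)^dS_c\in\mathbb Z[T]$. The power series
$$S_c-\sum_{j=0}^{d-2}m(c+j)T^j-\frac{m(c+d-1)T^{d-1}}{(1-T)^d}$$
is divisible by $T^d$. It therefore equals $T^dq(T)/(1-T)^d$ for some $q\in\mathbb Z[T]$. Expand $q$ in powers of $1-T$. ∎

**Remark.** The description by (1) and (a) is exact. Take $A=k[[x_1,\dots,x_d]]$, $\mathfrak a=\mathfrak m$ and $E=A/(x_{b+1},\dots,x_d)$. For $a>0$, the filtration $E_c=\mathfrak m^{\max(0,\lfloor c-a\rfloor+1)}E$ has Poincaré series $T^a/(1-T)^b$. Taking direct sums realizes every series (1) with $a_i>0$ and $0\le b_i\le d$.

## 4. Proof of Corollary 3

As in [AN], the input is Skoda's theorem. Both families are decreasing and satisfy
$$\mathfrak aM_c\subseteq M_{c+1}\quad\text{for all }c\ge0,\qquad\text{with equality for }c\ge r. \tag{2}$$
Take $M=M_0$, which need not be $A$. The equality in (2) is (S). The inclusion gives $\mathfrak a^{\lceil c\rceil}M\subseteq M_c$, which implies (F) because $\mathfrak a$ is $\mathfrak m$-primary. So Theorem 1 and Corollary 2 apply, whether or not the ideals $M_c$ are $\mathfrak m$-primary. ∎

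In [AN, §3] multiplicities are written as dimensions over a field $\mathbb K\subseteq A$. These are the lengths multiplied by the constant $[A/\mathfrak m:\mathbb K]$.

For completeness we recall the definitions and the standard proofs of (2), following [L, §9.6] and [HT, §4]. Nothing in the rest of this section is new.

**Multiplier ideals.** Let $X=\operatorname{Spec}A$, where $A$ is a local ring of a normal variety over an algebraically closed field of characteristic zero. More generally, as in [AN], $A$ may be any normal local ring for which canonical divisors, log resolutions and local vanishing are available.

Let $\Delta$ be an effective $\mathbb Q$-divisor with $K_X+\Delta$ $\mathbb Q$-Cartier. Take a log resolution $\pi:Y\to X$ of $(X,\Delta,\mathfrak a)$, write $\mathfrak a\mathcal O_Y=\mathcal O_Y(-D)$, and put
$$\mathcal L_t=\mathcal O_Y\big(\lceil K_Y-\pi^*(K_X+\Delta)-tD\rceil\big).$$
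The ideal $\mathcal J(\mathfrak a^t)$ is the largest of the ideals $\pi_*\mathcal L_t$ as $\Delta$ varies [dFH, Theorem 1.1 and Remark 5.3]. It is therefore their sum, and it suffices to prove (2) for each $\Delta$.

The inclusion follows from $\mathcal L_{c+1}=\mathcal L_c(-D)$. Since $f_1,\dots,f_r$ generate $\mathcal O_Y(-D)$, their Koszul complex
$$0\to\mathcal L_{c+1-r}\to\cdots\to\mathcal L_{c-1}^{\oplus\binom r2}\to\mathcal L_c^{\oplus r}\to\mathcal L_{c+1}\to0$$
is exact. Local vanishing [L, §9.4] states that $R^i\pi_*\mathcal L_t=0$ for $i>0$ and $t>0$. So for $c\ge r$ the complex stays exact after applying $\pi_*$. This gives $\pi_*\mathcal L_{c+1}=\mathfrak a\,\pi_*\mathcal L_c$.

**Test ideals.** Call an ideal $J$ *$t$-compatible* if
$$\phi\big(F^e_*(\mathfrak a^{\lceil tp^e\rceil}J)\big)\subseteq J\qquad\text{for all }e\ge0\text{ and }\phi\in\operatorname{Hom}_A(F^e_*A,A).$$
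The test ideal $\tau(\mathfrak a^t)$ is the smallest $t$-compatible ideal contained in no minimal prime. In a domain, it is the smallest nonzero one. Its existence is presupposed by the statement, as in [AN], and is standard for reduced $F$-finite rings. We use only this definition, which shows at once that the family is decreasing.

Pick $g\in\tau(\mathfrak a^{c+1})$ outside all minimal primes. For $t\le c+1$,
$$\tau(\mathfrak a^t)=\sum_{e\ge0}\sum_\phi\phi\big(F^e_*(g\,\mathfrak a^{\lceil tp^e\rceil})\big).$$
Indeed, the right side lies in $\tau(\mathfrak a^t)$. It contains $g\,\mathfrak a^{\lceil t\rceil}$, so it lies in no minimal prime. It is $t$-compatible, as one sees by composing the maps $\phi$.

Now put $q=p^e$. We have $f_i\,\phi(F^e_*x)=\phi(F^e_*(f_i^qx))$ and
$$(f_1^q,\dots,f_r^q)\,\mathfrak a^{\lceil cq\rceil}\subseteq\mathfrak a^{\lceil(c+1)q\rceil}.$$
For $c\ge r$ this is an equality, because a monomial of degree at least $rq$ in $f_1,\dots,f_r$ has some exponent at least $q$. Comparing the sums for $t=c$ and $t=c+1$ gives (2).
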